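\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\begin{center}
{\LARGE Casimir entropy of islands and strong subadditivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gauge holonomies make it harder for a bra-ket wormhole to form. For $N$ fermions with a gauged $U(N)$ symmetry, Milekhin and Tajdini found that the wormhole still removes the strong subadditivity paradox of Chen, Gorbenko and Maldacena, provided that the JT entropy obeys $S_0\gtrsim \frac N6\log N$. We show that no such bound is needed. The replica wormholes which cause the paradox carry holonomies too, and we compute their contribution to the generalized entropy exactly at large $N$. It is of order $N^2$, and it prevents the island from forming until the spatial circle is larger than the natural gravitational scale by a factor $e^{\gamma N}$. The threshold is sharp, with $0.67<\gamma\le 0.75$. As a result, at large $N$ the bra-ket wormhole dominates whenever the island does, for every $S_0$. We also give the wormhole phase diagram in closed form.
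\end{abstract}

\tableofcontents

\section{Introduction}

Replica wormholes allow one to compute fine-grained entropies from semiclassical gravity \cite{Pen,AEMM,AHMST,PSSY}. The resulting island rule does not obviously respect entropy inequalities. When it fails to do so, one suspects that a saddle has been missed.

A clean example was found by Chen, Gorbenko and Maldacena \cite{CGM}. They prepare a state of a 2d CFT on a circle of length $L$ by a Euclidean path integral in Jackiw--Teitelboim (JT) gravity, followed by a flat Euclidean evolution for a time $\tau$. The simplest geometry for the norm consists of two disks, one for the bra and one for the ket. On this geometry a long interval acquires an island, and the entropies then violate strong subadditivity (SSA). The way out is a second geometry, the bra-ket wormhole, which takes over before the island does.

Milekhin and Tajdini \cite{MT} asked whether this survives in a gauge theory. They took $N$ Dirac fermions with $U(N)$ gauged at zero coupling. The Wilson line through the wormhole is then a modulus. Its Haar measure, the Casimir entropy, works against the negative Casimir energy which supports the throat. Numerically they found that the wormhole exists only for $N\tau/L<0.1$ and $L/\phi_r\gtrsim33$, where $\phi_r$ is the renormalized dilaton. They concluded that the paradox is avoided as long as the JT entropy satisfies
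\begin{equation}\label{species}
S_0\gtrsim \frac N6\log N ,
\end{equation}
and interpreted this as a species bound. Notice that \eqref{species} excludes the limit used in \cite{CGM}, which is $N\to\infty$ at fixed $S_0/N$.

In this paper we remove the condition \eqref{species}. A replica wormhole also connects different boundaries, so it has Wilson lines of its own. They add a term $\Delta$ to the generalized entropy. This term was dropped in \cite{MT} because it is logarithmic. However, the logarithm is multiplied by the dimension of the group, and at large $N$ it is not a correction at all. We find that $\Delta$ initially cancels, to leading order, the entire mutual information between the interval and the island. It is this mutual information which holds the island in place.

To state the results, we measure the circle in units of the natural gravitational length,
\begin{equation}\label{Rdef}
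\R=\frac{L}{\tau+6\phi_r/N}.
\end{equation}
We compute $\Delta$ exactly in the large $N$ limit and show that an island can exist on the two-disk geometry only if
\begin{equation}\label{main1}
\log\R\ge(\gamma-o(1))\,N,\qquad \frac32-\frac{\pi^2}{12}\le\gamma\le\frac34 .
\end{equation}
The constant $\gamma$ solves an explicit equation, and just above this threshold an island does exist. By comparison, the bra-ket wormhole needs only $\R$ of order $N$. Our main result follows: \emph{there is an absolute constant $N_0$ such that, for $N\ge N_0$ and for all $S_0,\phi_r,\tau$ and $L$, the bra-ket wormhole exists and dominates over the two disks whenever an island dominates on the two disks.}

Several ingredients are known. The group-averaged island rule was proposed in \cite{MT21}, which also found the distribution of $U(N)$ representations in an interval whose logarithmic length is much larger than $N$. The quantity $\Delta$ is the entropic order parameter of \cite{CHMP}, and is an instance of the relative entropy of frameness, or entanglement asymmetry \cite{GMS,AMC}. Its behavior $\frac12\dim G\,\log\log(\cdot)$ for nearly touching intervals goes back to \cite{CHMP}, where it was also noted that the asymptotic formulas must fail for large groups. Recently \cite{Shachar} computed its R\'enyi versions for Abelian groups and for many flavors at a fixed group, and \cite{Benini} derived an extremal surface prescription for $U(1)$-averaged states, finding a logarithmic delay of the Page time. We need a different regime, in which the rank and the logarithm of the cross-ratio grow together. There we use a limit theorem of Bufetov and Gorin \cite{BG} and Voiculescu's free entropy \cite{Voi}. The link between free entropy and dimensions of representations also appears in \cite{HMWY}, in a compression problem.

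Our framework is the semiclassical one of \cite{CGM,MT}. The gauge coupling is zero, the saddles are replica symmetric, and the island is a single interval sharing the reflection symmetry of the problem. As in \cite{MT}, avoiding the paradox means that the two disks do not dominate where they are pathological. We do not compute $N_0$.

Section \ref{sec:hol} derives the holonomy integrals on both kinds of wormholes. Section \ref{sec:island} discusses $\Delta$, whose large $N$ limit is derived in Appendix \ref{app}. In Section \ref{sec:braket} we evaluate the bra-ket wormhole action and its phase diagram. Section \ref{sec:ssa} establishes \eqref{main1} and the main result.

\section{Holonomies on replica wormholes}\label{sec:hol}

As in Section 2 of \cite{MT}, the gauge field lives in the gravity region and obeys the Dirichlet condition $A_x=0$. In the flat region $U(N)$ is a global symmetry, so entropies there are unambiguous.

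Consider a connected gravity region of genus zero with $n$ boundaries. Let $U_j$ be the Wilson line from a base point to the $j$-th boundary, and $V_j$ the holonomy around that boundary. At zero coupling the measure on flat connections is \cite{Witten}
\begin{equation}
\prod_{j=1}^n dU_j\;\delta\Big(\prod_j U_jV_jU_j^{-1}\Big),
\end{equation}
where $dU$ is the Haar measure of unit volume. The Dirichlet condition sets $V_j=1$, which leaves $\delta(1)\prod_j dU_j$. The divergent constant appears once for each connected component. So does the factor $e^{2S_0}$ in the topological weight $e^{S_0(2-n)}$, while the total number of boundaries is fixed. Hence $\delta(1)$ is absorbed in $S_0$, in the same way for all the geometries below.

The integrand depends only on the relative Wilson lines $U_j^{-1}U_k$. A disk has none, and the bra-ket wormhole has one, which gives the integral of \cite{MT}.

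Now let us compute the entropy of an interval $A$ on the two-disk geometry. The replica wormhole is made of $n$ ket disks glued cyclically along an island $I$ (or of $n$ bra disks, with the same result). Both endpoints of $I$ lie in the same disk, since otherwise the boundary circles of different replicas would be joined. This surface has genus zero and $n$ boundaries. We can choose a gauge in which the connection is concentrated on the cut, so that a fermion crossing $I$ between neighboring sheets is rotated by $U_j^{-1}U_{j+1}$. Let $\rho$ be the matter density matrix of $A\cup I$, and let $\rho^U$ be the same matrix with $U$ acting on $I$ alone. The matter contribution is
\begin{equation}
\int\prod_j dU_j\,\Tr\big(\rho^{U_1}\cdots\rho^{U_n}\big)=\Tr\bar\rho^{\,n},\qquad \bar\rho=\int dU\,\rho^U .
\end{equation}
The usual $n\to1$ argument \cite{AHMST,PSSY} then tells us to extremize \cite{MT21}
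\begin{equation}\label{rule}
S_{\rm gen}=2S_0+\sum_{\partial I}\phi+S(\rho)+\Delta,\qquad \Delta=S(\bar\rho)-S(\rho)=S(\rho\,\|\,\bar\rho).
\end{equation}
Being a relative entropy, $\Delta$ is non-negative and needs no UV cutoff. It plays the role of Casimir entropy for the island.

\section{Casimir entropy of an island}\label{sec:island}

\subsection{Island setup}

Let us rescale the circle to length $2\pi$ and define $\hat\tau=2\pi\tau/L$ and $\hat\phi=2\pi\phi_r/L$, so that $\hat\tau+6\hat\phi/N=2\pi/\R$. The ket disk is
\begin{equation}
ds^2=\frac{dx^2+d\sigma^2}{\sinh^2\sigma},\qquad \phi=\hat\phi\coth\sigma,\qquad \sigma>0,
\end{equation}
and the matter is in the vacuum. The interval $A$ is $|x|<a$. The island is $|x|<a'$ at depth $\sigma$, where $0<a,a'<\pi$. They are separated by a Euclidean time $h=\hat\tau+\sigma$. The conformal lengths of the two intervals, and the distance between neighboring endpoints, are
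\begin{equation}
\ell_A=2\sin a,\qquad \ell_I=2\sin a',\qquad \ell^2=2\big(\cosh h-\cos(a-a')\big).
\end{equation}

Although $A$ and $I$ are not on the same time slice, they are equivalent to two intervals which are. Map the cylinder to the plane, with the ket disk at the center. The four endpoints form an isosceles trapezoid, so they lie on a circle. The cut $A$ can be pushed outwards and the cut $I$ inwards, onto two disjoint arcs of this circle, without crossing any endpoint. A M\"obius map takes these arcs to
\begin{equation}\label{Wdef}
A=(1,e^W),\qquad I=(-e^W,-1),\qquad \sinh^2\frac W2=\frac{\ell_A\ell_I}{\ell^2}.
\end{equation}
Therefore $\Delta=\Delta(W)$ is the relative entropy of two genuine states, and we may use entropy inequalities. It is non-decreasing in $W$, because relative entropy decreases under restriction.

The vacuum mutual information of the intervals \eqref{Wdef} is \cite{CFH}
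\begin{equation}\label{MI}
\mathcal I=\frac{2N}3\log\cosh\frac W2 .
\end{equation}
We subtract it from the single-interval entropies, include the Weyl factor at the island endpoints, and absorb the bulk cutoff in $S_0$. This gives
\begin{equation}\label{Sgen}
S_{\rm gen}=2S_0+2\hat\phi\coth\sigma+\frac N3\log\frac{\ell^2}{\epsilon\sinh\sigma}+\bar S(W),
\end{equation}
where $\epsilon$ is the cutoff in the flat region and
\begin{equation}
\bar S(W)=\frac{2N}3\log\tanh\frac W2+\Delta(W).
\end{equation}
The entropy without an island is $\frac N3\log(\ell_A/\epsilon)$. If we drop $\bar S$ and take $\R\gg1$, we recover the generalized entropy of \cite{CGM}.

\subsection{Large $N$ limit}

The natural scaling is $W=wN$ with $w>0$ fixed. In Appendix \ref{app} we show that
\begin{equation}\label{limit}
\boxed{\ \lim_{N\to\infty}\frac{\Delta(wN)}{N^2}=\frac13\int_0^w J(w')\,dw',\qquad J(w)=\int\nu_w(x)^3\,dx .\ }
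\end{equation}
Here $\nu_w$ is the density of the free convolution of the uniform distribution on $[0,1]$ with a semicircle of variance $w/2\pi^2$. Explicitly, $\nu_w(x)=-\frac1\pi{\rm Im}\,G(x+i0)$, where $G(z)\sim1/z$ at infinity and
\begin{equation}\label{resolvent}
z=\frac{w}{2\pi^2}\,G+\frac1{1-e^{-G}} .
\end{equation}
We also show there that $J$ is continuous and strictly decreasing, with
\begin{equation}\label{Jbounds}
1+\frac{2w}3\le\frac1{J(w)}\le\frac{\pi^2}9+\frac{2w}3 .
\end{equation}

At large $w$ this reproduces the known behavior $\Delta\approx\frac{N^2}2\log w$. At small $w$ the density is nearly uniform, so $J\approx1$ and $\Delta\approx NW/3$. This equals the full mutual information \eqref{MI}, as announced in the Introduction.

\subsection{Concavity}

The extremality condition involves the derivative of $\Delta$, which is not controlled by \eqref{limit} alone. The missing input is that \emph{$\bar S(W)$ is concave for every $N$}. The argument is the familiar one based on SSA \cite{CH}.

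Use the coordinate $y=\log|x|$ on both halves of the line in \eqref{Wdef}. We can view the theory as living on the $y$-line with two sets of fields, and then $A\cup I$ is the single segment $0<y<W$. Rotate the vacuum by $U$ on the whole negative half-line and average over $U$. The resulting state is invariant under translations of $y$, and its restriction to the segment is $\bar\rho$. With a constant cutoff in $y$, the entropy of the segment is
\begin{equation}
\frac{2N}3\log\sinh\frac W2-\mathcal I+\Delta+{\rm const}=\bar S(W)+{\rm const}.
\end{equation}
Apply SSA to three consecutive segments of lengths $\delta,W,\delta$. The constants cancel,\footnote{One can avoid the cutoff altogether. Mutual information in the averaged state differs from its vacuum value by $\Delta_X+\Delta_Y-\Delta_{X\cup Y}$. Separate the first segment from the other two by a gap, use monotonicity of this mutual information, and then close the gap.} and we get $2\bar S(W+\delta)\ge\bar S(W)+\bar S(W+2\delta)$. Since $\bar S$ is also monotonic, it is concave.

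The slope of a concave function lies between the slopes of the chords to its left and to its right. Applying \eqref{limit} to these chords and then shrinking them, we find
\begin{equation}\label{slope}
\lim_{N\to\infty}\frac3N\,\bar S'(wN)=J(w).
\end{equation}
All our statements about $\bar S'$ hold for either one-sided derivative, so we will not distinguish them.

\section{Bra-ket wormhole action}\label{sec:braket}

\subsection{Integrating over the holonomy}

On a wormhole with throat size $b$, the fermions live on a torus with cycles $b$ and $d=\pi+2\tau b/L$. The action is \cite{CGM,MT}
\begin{equation}\label{action}
S_{\rm wh}(b)=\frac{\phi_rb^2}{2\pi L}+\frac{Nb}{24}-\log Z_{\rm m},\qquad Z_{\rm m}=\int dU\prod_{i=1}^N z(\theta_i),
\end{equation}
where $e^{i\theta_i}$ are the eigenvalues of $U$. We keep the full partition function of a twisted Dirac fermion,
\begin{equation}
z(\theta)=e^{f}\prod_{k\ge1}\big(1-e^{-2\pi^2k/g}\big)^{-2}\Big(\sum_{m\in\mathbb Z}e^{-(\theta+2\pi m)^2/4g}\Big)^2,\qquad f=\frac{\pi b}{6d},\quad g=\frac{\pi d}{b}.
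\end{equation}
Dropping the product and the terms with $m\ne0$ gives the matrix model of \cite{MT}.

Let us compare $z$ with $\vartheta(\theta)=\sum_m e^{-(\theta+2\pi m)^2/2g}$. Keeping only the diagonal terms of the square, we see that
\begin{equation}\label{zlower}
z(\theta)\ge e^f\vartheta(\theta)
\end{equation}
for every $g$. Conversely, for $|\theta|\le\pi$ the $m$-th term of the sum in $z$ is at most $e^{-\pi^2|m|(|m|-1)/g}$ times the $m=0$ term. For $g\le\pi^2$ this gives $z\le16\,e^f\vartheta$. In that range, replacing $z$ by $e^f\vartheta$ changes the action only by $O(N)$.

The weight $\vartheta$ defines the unitary Chern--Simons matrix model \cite{Okuda,DT}. Its Fourier coefficients are $\sqrt{g/2\pi}\,e^{-gk^2/2}$, so the associated Toeplitz determinant reduces to a Vandermonde determinant, with the known result
\begin{equation}\label{CS}
\int dU\prod_i\vartheta(\theta_i)=\Big(\frac g{2\pi}\Big)^{N/2}\prod_{j=1}^{N-1}\big(1-e^{-gj}\big)^{N-j}.
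\end{equation}

This gives a finite $N$ bound which we will need later. Set $b=\R$. By \eqref{Rdef} we have $\tau b/L\le1$ and $\phi_rb/L\le N/6$. Hence $f\ge\pi b/6(\pi+2)$ and $g\ge\pi^2/\R$. Now use \eqref{zlower} and \eqref{CS}, together with $1-e^{-gj}\ge g/(1+g)$ and
\[
\frac{\pi}{6(\pi+2)}-\frac1{24}-\frac1{12\pi}>\frac1{30}.
\]
The result is
\begin{equation}\label{whbound}
-S_{\rm wh}(\R)\ge\frac{N\R}{30}-\frac{N^2}2\log\Big(1+\frac{\R}{\pi^2}\Big)-N .
\end{equation}
It should be compared with the weight of the two disks. This consists of the two JT disk actions and the vacuum energy in the flat region,
\begin{equation}\label{disks}
\log Z_{\rm disks}=2S_0+\frac{2\pi\phi_r}L+\frac{\pi N\tau}{3L}+c_0N=2S_0+\frac{\pi N}{3\R}+c_0N .
\end{equation}
Here $c_0$ is a fixed number which depends on the renormalization scheme. Its value will not matter.

\subsection{Phase diagram}

At fixed $t=gN$, the logarithm of the product in \eqref{CS} becomes an integral:
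\begin{equation}
\frac{\log Z_{\rm m}}{N^2}\to\frac{\pi^2}{6t}+\int_0^1(1-u)\log(1-e^{-tu})\,du=\frac{\zeta(3)-\Li_3(e^{-t})}{t^2}\equiv\mathcal F(t).
\end{equation}
Differentiating with respect to $f=\pi^2N/6t$ gives the factor by which the Casimir energy is reduced,
\begin{equation}
E(t)=\Big\langle1-\frac{3\theta^2}{\pi^2}\Big\rangle=\frac6{\pi^2}\Big[2t\,\mathcal F(t)-\Li_2(e^{-t})\Big].
\end{equation}
Define $\xi=\pi/d=1-2\pi N\tau/(Lt)$. Then $b=\pi^2N/(t\xi)$ and $f'(b)=\xi^2/6$. The saddle-point equation and the on-shell action become
\begin{equation}\label{saddle}
\frac{\phi_r}L=\frac{t\xi}{24\pi}\big(4\xi^2E(t)-1\big),\qquad
-\frac{S_{\rm wh}}{N^2}=\mathcal F(t)-\frac{\pi^2}{48\,t\xi}\big(1+4\xi^2E(t)\big).
\end{equation}
The wormhole exists when the first equation has a solution with $\xi>0$. It dominates when the second expression exceeds $2S_0/N^2$.

The edges of the existence region are now determined by functions of one variable:
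\begin{align}
\frac fN&>\frac{\pi^2}{6t}\Big|_{E(t)=1/4}\approx0.284&&(t\approx5.79),\nonumber\\
\frac L{\phi_r}&\ge\frac{24\pi}{\max_t\,t\,(4E-1)}\approx30.2&&(t\approx2.06),\\
\frac{N\tau}L&<\max_t\frac t{2\pi}\Big(1-\frac1{2\sqrt E}\Big)\approx0.116&&(t\approx2.8).\nonumber
\end{align}
These replace the numerical estimates $0.27$, $33$ and $0.1$ of \cite{MT}. At $\tau=0$ the on-shell action simplifies to $-S_{\rm wh}/N^2=[\Li_2(e^{-t})-\pi^2/24]/2t$. For $S_0\ll N^2$ the wormhole therefore starts to dominate at $\Li_2(e^{-t})=\pi^2/24$, which is $L/\phi_r\approx38.4$.

\section{SSA paradox}\label{sec:ssa}

The paradox of \cite{CGM} uses a neutral probe CFT of central charge $c_p\ll N$, whose backreaction is neglected. One applies SSA to the fermions in $A$, the probe in $A$, and the probe in the complement of $A$. Without islands all the terms are ordinary field theory entropies, and SSA holds. The violation arises when the entropy of the fermions in $A$ is dominated by an island. So we first ask when such an island exists.

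\subsection{When does an island exist?}

It is convenient to define
\begin{equation}\label{kappa}
\kappa=\frac3N\,T\,\bar S'(W)=1-T^2+\frac3N\,T\,\Delta'(W),\qquad T=\tanh\frac W2 .
\end{equation}
Since $\Delta'\ge0$, we have $\kappa\ge1-T^2>0$. From \eqref{Wdef} we get $\partial_\sigma W=-T\,\partial_\sigma\log\ell^2$, so \eqref{Sgen} gives
\begin{equation}\label{QES}
\frac3N\,\partial_\sigma S_{\rm gen}=(1-\kappa)\frac{\sinh h}{\cosh h-\cos(a-a')}-\coth\sigma-\frac{6\hat\phi}{N\sinh^2\sigma}.
\end{equation}
The fraction in the first term is positive and is at most $\coth(h/2)\le\coth(\sigma/2)$. Also,
\[
\coth\frac\sigma2<2\coth\sigma,\qquad \coth\frac\sigma2-\coth\sigma=\frac1{\sinh\sigma}.
\]
Hence \eqref{QES} is strictly negative unless
\begin{equation}\label{necessary}
\kappa<\frac12\qquad\text{and}\qquad\sinh\sigma\ge\frac{6\hat\phi}N .
\end{equation}
At large $W$, the first condition says that the holonomies must remove less than half of the growth of the mutual information. It is the counterpart of the condition $E>1/4$ for the bra-ket wormhole.

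Let $\gamma$ be the unique solution of
\begin{equation}
J(2\gamma)=\frac12 .
\end{equation}
By \eqref{Jbounds} it lies in the range stated in \eqref{main1}. Fix $w$ with $0.4<w<2\gamma$. We claim that for large $N$ there is no island with $W\le wN$. There are two cases.
\begin{itemize}
\item Suppose $W\le0.4N$. By \eqref{Jbounds}, $J(0.4)>0.73>1/\sqrt2$. Concavity and \eqref{slope} then give $\kappa\ge T/\sqrt2$ for large $N$. But we also have $\kappa\ge1-T^2$, and for every $T$ one of these two bounds is at least $1/2$.
\item Suppose $0.4N\le W\le wN$. Concavity gives $\kappa\ge\tanh(0.2N)\,\frac3N\bar S'(wN)$, which tends to $J(w)>1/2$.
\end{itemize}
Both cases contradict \eqref{necessary}. The lower limit on $N$ depends only on $w$, because $\bar S$ depends only on $N$ and $W$.

Next we convert this into a bound on $\R$. At an extremum, $1-T^2\le\kappa<1/2$ implies $\sinh(W/2)>1$. On the other hand, $\ell_A\ell_I\le4$ and $\ell\ge2\sinh(h/2)$, so $\sinh(W/2)\le1/\sinh(h/2)$. Together with the second condition in \eqref{necessary}, this gives
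\begin{equation}\label{hbounds}
T^2>\frac12,\qquad\cosh^2\frac h2<2,\qquad\sinh h\ge\hat\tau+\sinh\sigma\ge\frac{2\pi}{\R}.
\end{equation}
It follows that $\R\ge\pi/[\sinh(h/2)\cosh(h/2)]>\frac\pi{\sqrt2}\sinh(W/2)$. Therefore, uniformly in all the parameters,
\begin{equation}\label{threshold}
\boxed{\ \text{an island exists}\quad\Longrightarrow\quad\log\R\ge(\gamma-o(1))\,N .\ }
\end{equation}

The constant $\gamma$ cannot be improved. Suppose $\log\R\ge(\gamma+\delta)N$ with $\delta>0$ fixed. Take $a=a'=\pi/2$, so that $\partial_{a'}S_{\rm gen}=0$ by symmetry. At $\sigma=2\pi K/\R$, with $K$ fixed, we have $W=2\log\R+O(1)$. Concavity and \eqref{slope} give $\kappa\le J(2\gamma+\delta)+o(1)$, which stays below $1/2$. Eq.~\eqref{QES} then yields
\begin{equation}
\frac{3\sigma}N\,\partial_\sigma S_{\rm gen}\ge2(1-\kappa)\frac K{K+1}-1-\frac1K-o(1),
\end{equation}
which is positive for large enough $K$. Since the derivative is negative at small $\sigma$, there is an extremum in between.

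\subsection{The wormhole comes first}

Now suppose that an island exists and dominates, that is, $S_{\rm gen}<\frac N3\log(\ell_A/\epsilon)$. In \eqref{Sgen} we use $\Delta\ge0$, $T^2>1/2$ and $\ell^2/\sinh\sigma\ge2\tanh(h/2)$. With $\ell_A\le2$ and \eqref{hbounds}, we find
\begin{equation}\label{dominate}
2S_0<\frac N3\log\Big(2\coth\frac h2\Big)<\frac N3\log\frac{4\R}\pi .
\end{equation}
If this were the only constraint, we would need $S_0\gtrsim\frac N6\log N$ to push $\R$ up to values of order $N$, where the wormhole exists. This is the origin of \eqref{species}.

However, we also have \eqref{threshold}, which gives $N\le2\log\R$ for large $N$. Combining this with \eqref{whbound}, \eqref{disks} and \eqref{dominate}, we get
\begin{equation}\label{final}
\frac{-S_{\rm wh}(\R)-\log Z_{\rm disks}}N\ge\frac\R{30}-\log\R\,\log\Big(1+\frac\R{\pi^2}\Big)-\frac13\log\frac{4\R}\pi-\frac\pi{3\R}-1-c_0 .
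\end{equation}
The parameter $S_0$ has dropped out. Since $\R\ge e^{N/2}$, the right-hand side is positive for all $N$ above an absolute constant.

It remains to check that there is an actual saddle, as $b=\R$ was only a trial value. At $b=1$ the torus has $\pi\le d\le\pi+2$, so $-S_{\rm wh}(1)=O(N)$. This is far below \eqref{whbound}. As $b\to\infty$, the JT term sends $-S_{\rm wh}$ to $-\infty$. Hence $-S_{\rm wh}$ attains its maximum over $b\ge1$ at an interior point. This point is a saddle, and its weight is at least that of $b=\R$. We conclude that for $N\ge N_0$ and any $S_0,\phi_r,\tau,L$,
\begin{equation}
\boxed{\ \text{an island dominates on the two disks}\quad\Longrightarrow\quad\text{the bra-ket wormhole exists and dominates.}\ }
\end{equation}
Casimir entropy delays both kinds of wormholes, but it delays the replica wormhole much more. The paradox therefore places no species bound on $S_0$.

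\appendix

\section{Summing over the representations}\label{app}

Here we derive \eqref{limit} and \eqref{Jbounds}. Throughout, $W=wN$ with $w$ fixed and $N\to\infty$. The idea is that $A$ and $I$ contain a finite set of modes which is nearly pure and carries almost all of the mutual information. For such a state $\Delta$ is twice the average logarithm of the dimension of the representation in $I$, and this representation has a limit shape.

\subsection{Reduction to finitely many modes}

We use the coordinate $y=\log|x|$ and absorb a factor $|x|^{1/2}$ in the fermions. For one flavor and one chirality, the two-point function is $1/[4\pi i\sinh\frac{y-y'-i0}2]$ on the same half-line and $1/[4\pi i\cosh\frac{y-y'}2]$ between the two half-lines, up to signs. After a Fourier transform and a constant phase rotation, it acts as multiplication by the projector
\begin{equation}
P(k)=\begin{pmatrix}n_k&\sqrt{n_k(1-n_k)}\\ \sqrt{n_k(1-n_k)}&1-n_k\end{pmatrix},\qquad n_k=\frac1{1+e^{2\pi k}} .
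\end{equation}
The other chirality has $k\to-k$. The unit vector $(\sqrt{n_k},\sqrt{1-n_k})$ rotates with speed $\pi\sqrt{n_k(1-n_k)}\le\pi/2$. Hence $\|P(k)-P(k')\|\le\min(1,\frac\pi2|k-k'|)$.

In both $A$ and $I$ we keep only the orthonormal modes
\begin{equation}
e_j(y)=\frac{e^{ik_jy}}{\sqrt W},\qquad0<y<W,\qquad k_j=\frac{2\pi}W\Big(j+\frac12\Big),\qquad-m\le j<m,
\end{equation}
with $m=\lceil W\log N\rceil$. Call these subsystems $A_m$ and $I_m$, and label the corresponding quantities by $m$. Each subsystem has $M=4m=O(N\log N)$ modes per flavor.

The Fourier transform of $e_j$ obeys $|\hat e_j(k_j+q)|^2\le4/(Wq^2)$. So for any unit vector $v\in\mathbb C^2$,
\begin{equation}\label{HS}
\big\|(P-P(k_j))\,e_j\otimes v\big\|^2\le\int\frac{dq}{2\pi}\,\frac4{Wq^2}\min\Big(1,\frac{\pi^2q^2}4\Big)=\frac4W .
\end{equation}
Summing \eqref{HS} over a basis bounds the Hilbert--Schmidt distance between the correlation matrix of $A_m\cup I_m$ and $\bigoplus_jP(k_j)$. It does the same for their diagonal blocks. The Hoffman--Wielandt inequality says that this distance bounds the $\ell^2$ distance between the ordered spectra. Therefore, \emph{with an average error per eigenvalue of at most $2/\sqrt W$},
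\begin{itemize}
\item the correlation matrix of $A_m\cup I_m$ has eigenvalues $0$ and $1$;
\item the correlation matrices of $A_m$ and of $I_m$ have eigenvalues $n_{k_j}$, each occurring twice.
\end{itemize}

The entropy of a Gaussian state is the sum of the binary entropies $H_2$ of these eigenvalues. The function $H_2$ is concave and satisfies $|H_2(c)-H_2(c')|\le H_2(|c-c'|)$. So the errors change each entropy by at most $2NMH_2(2/\sqrt W)=o(N^2)$. Using $\int H_2(n_k)\,dk=\pi/6$, we get
\begin{equation}\label{entropies}
S(\rho_m)=o(N^2),\qquad S(A_m),\,S(I_m)=\frac{NW}6+o(N^2).
\end{equation}
Comparing with \eqref{MI}, we see that $\mathcal I-\mathcal I_m=o(N^2)$.

The product state $\rho_A\otimes\rho_I$ is unchanged by the averaging, so
\begin{equation}
\mathcal I-\Delta=S(\bar\rho\,\|\,\rho_A\otimes\rho_I).
\end{equation}
Thus $\Delta$ and $\mathcal I-\Delta$ are both relative entropies, and both decrease when we restrict to $A_m\cup I_m$. This gives
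\begin{equation}\label{sandwich}
\Delta_m\le\Delta\le\Delta_m+\mathcal I-\mathcal I_m=\Delta_m+o(N^2).
\end{equation}

\subsection{From entropies to dimensions}

Let $p_\lambda$ be the probability of finding $I_m$ in the irreducible representation $\lambda$ of $U(N)$. The vacuum is invariant under the diagonal $U(N)$, so $\bar\rho_m$ commutes with independent rotations of $A_m$ and $I_m$. By Schur's lemma it is maximally mixed on each irreducible factor. Therefore
\begin{equation}\label{lower}
\Delta_m\ge\langle\log\dim\lambda\rangle_{A_m}+\langle\log\dim\lambda\rangle_{I_m}-S(\rho_m).
\end{equation}

For an upper bound, purify $\rho_m$ to a state $\psi$ and let $U(N)$ still act on $I_m$ only. Monotonicity gives $\Delta_m\le S(\psi\|\bar\psi)=S(\bar\psi)$. The component of $\psi$ in the sector $\lambda$ generates, under the group, a space of dimension at most $(\dim\lambda)^2$. Hence
\begin{equation}\label{upper}
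\Delta_m\le-\sum_\lambda p_\lambda\log p_\lambda+2\langle\log\dim\lambda\rangle_{I_m}.
\end{equation}
The Young diagrams which occur fit in an $N\times M$ box. There are at most $2^{N+M}$ of them, so the first term is $O(N\log N)$.

The next step uses only the approximate spectrum of the correlation matrix, which is the same for $A_m$ and $I_m$. So \eqref{entropies}--\eqref{upper} reduce the problem to finding the limit of $\frac2{N^2}\langle\log\dim\lambda\rangle$.

\subsection{Limit shape}

We use Theorem 5.1 of Bufetov and Gorin \cite{BG} (see also \cite{BBO}). Let $p_\lambda$ be a sequence of probability distributions on highest weights of $U(N)$, and let
\[
X(u_1,\dots,u_N)=\sum_\lambda p_\lambda\frac{\chi_\lambda(u_1,\dots,u_N)}{\dim\lambda}.
\]
Suppose that for each fixed $r$,
\[
\frac1N\log X(u_1,\dots,u_r,1,\dots,1)\to Q(u_1)+\dots+Q(u_r)
\]
uniformly in a complex neighborhood of $(1,\dots,1)$, with $Q$ analytic. Then the empirical distribution of the points $x_i=(\lambda_i+N-i)/N$ converges in probability, in the sense of moments, to a deterministic measure with moments
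\begin{equation}\label{moments}
\sum_{l=0}^k\frac{k!}{l!\,(l+1)!\,(k-l)!}\,\partial_u^l\big(u^kQ'(u)^{k-l}\big)\Big|_{u=1}
=\frac1{k+1}\oint_{u=1}\frac{du}{2\pi i\,u}\Big(uQ'(u)+\frac u{u-1}\Big)^{k+1}.
\end{equation}
The second form follows from Cauchy's formula and the binomial theorem.

We shift all the $\lambda_i$ by $-M/2$, which does not change $\dim\lambda$. In our problem $X$ is the expectation value of a flavor rotation of $I_m$. It factorizes over flavors:
\begin{equation}
X=\prod_{i=1}^N\varphi(u_i),\qquad\varphi(u)=u^{-M/2}\det(1-C+uC),
\end{equation}
where $C$ is the correlation matrix of $I_m$. For $|u-1|\le1/2$, the function $\log(1-c+uc)$ is uniformly Lipschitz in $c\in[0,1]$. Replacing the eigenvalues of $C$ by $n_{k_j}$ therefore changes $\log\varphi$ by $O(M/\sqrt W)=o(N)$. Pairing $k_j$ with $-k_j$, we obtain uniformly
\begin{equation}
\frac1N\log\varphi(u)\to\frac w\pi\int_0^\infty dk\,\log\frac{(1+ue^{-2\pi k})(1+u^{-1}e^{-2\pi k})}{(1+e^{-2\pi k})^2}=\frac s2\log^2u,\qquad s=\frac w{2\pi^2}.
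\end{equation}
In the last step we used $\Li_2(-u)+\Li_2(-1/u)=-\frac{\pi^2}6-\frac12\log^2u$.

Set $u=e^G$ in \eqref{moments}. The bracket becomes $sG+1/(1-e^{-G})$, and \eqref{moments} is the Lagrange inversion formula for \eqref{resolvent}. Now $1/(1-e^{-G})$ is the inverse resolvent of the uniform distribution on $[0,1]$, while $sG$ is the $R$-transform of a semicircle of variance $s$. So the limit shape is their free convolution $\nu_w$, which has compact support.

Weyl's formula expresses the dimension through the same points:
\begin{equation}\label{weyl}
\frac2{N^2}\log\dim\lambda=\frac1{N^2}\sum_{i\ne j}\log|x_i-x_j|-\frac1{N^2}\sum_{i\ne j}\log\frac{|i-j|}N .
\end{equation}
The $x_i$ are distinct points of a lattice with spacing $1/N$. Replacing $\log|x|$ by $\log\max(|x|,\delta)$ therefore changes either term by at most $2\delta$, uniformly in $\lambda$. Large separations are controlled by the convergence of the moments. Hence \eqref{weyl} converges in probability to
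\begin{equation}\label{freeent}
\Sigma(\nu_w)-\Sigma(\nu_0),\qquad\Sigma(\nu)=\iint\nu(x)\nu(x')\log|x-x'|\,dx\,dx' .
\end{equation}

We need convergence of the average as well. Let $m_2=\frac1N\sum_i\big(x_i-\frac{N-1}{2N}\big)^2$. The quadratic Casimir equals $N^3m_2-N(N^2-1)/12$. By Wick's theorem its expectation value is
\[
N^2\,{\rm tr}\,C(1-C)+N\big({\rm tr}\,C-M/2\big)^2=O(N^3),
\]
so $\langle m_2\rangle$ is bounded. By Jensen's inequality, \eqref{weyl} lies between $0$ and ${\rm const}+\log(1+2\sqrt{m_2})$. It thus has a bounded second moment, and its average also converges to \eqref{freeent}. We have shown that $\Delta(wN)/N^2\to\Sigma(\nu_w)-\Sigma(\nu_0)$.

\subsection{Free entropy}

Up to a constant, $\Sigma$ is Voiculescu's free entropy. The associated free Fisher information is $\Phi(\nu)=\frac{4\pi^2}3\int\nu^3$, normalized so that a semicircle $\omega_s$ of variance $s$ has $\Phi=1/s$. For compactly supported measures, the free de Bruijn identity and the free Stam and Cram\'er--Rao inequalities read \cite{Voi,Voi5}
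\begin{gather}
\Sigma(\nu\boxplus\omega_s)-\Sigma(\nu)=\frac12\int_0^s\Phi(\nu\boxplus\omega_{s'})\,ds',\\
\frac1{\Phi(\nu\boxplus\nu')}\ge\frac1{\Phi(\nu)}+\frac1{\Phi(\nu')},\qquad\frac1{\Phi(\nu)}\le{\rm Var}(\nu),
\end{gather}
where $\boxplus$ is free convolution. Substituting $s=w/2\pi^2$ in the first line gives \eqref{limit}.

The Stam inequality gives $1/J(w+w')\ge1/J(w)+2w'/3$. This shows that $J$ is strictly decreasing and, since $J(0)=1$, it gives the left inequality in \eqref{Jbounds}. The right inequality is the Cram\'er--Rao bound with ${\rm Var}(\nu_w)=s+1/12$. Finally, $J$ is continuous for $w>0$ because the density $\nu_w(x)$ is jointly continuous there and has locally bounded support \cite{Biane}.

\begin{thebibliography}{99}
\bibitem{Pen} G.~Penington, ``Entanglement wedge reconstruction and the information paradox,'' arXiv:1905.08255.
\bibitem{AEMM} A.~Almheiri, N.~Engelhardt, D.~Marolf and H.~Maxfield, ``The entropy of bulk quantum fields and the entanglement wedge of an evaporating black hole,'' arXiv:1905.08762.
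\bibitem{AHMST} A.~Almheiri, T.~Hartman, J.~Maldacena, E.~Shaghoulian and A.~Tajdini, ``Replica wormholes and the entropy of Hawking radiation,'' arXiv:1911.12333.
\bibitem{PSSY} G.~Penington, S.~Shenker, D.~Stanford and Z.~Yang, ``Replica wormholes and the black hole interior,'' arXiv:1911.11977.
\bibitem{CGM} Y.~Chen, V.~Gorbenko and J.~Maldacena, ``Bra-ket wormholes in gravitationally prepared states,'' arXiv:2007.16091.
\bibitem{MT} A.~Milekhin and A.~Tajdini, ``Bra-ket wormholes and Casimir entropy,'' arXiv:2212.08246.
\bibitem{MT21} A.~Milekhin and A.~Tajdini, ``Charge fluctuation entropy of Hawking radiation: a replica-free way to find large entropy,'' arXiv:2109.03841.
\bibitem{CHMP} H.~Casini, M.~Huerta, J.~M.~Mag\'an and D.~Pontello, ``Entanglement entropy and superselection sectors I. Global symmetries,'' arXiv:1905.10487.
\bibitem{GMS} G.~Gour, I.~Marvian and R.~W.~Spekkens, ``Measuring the quality of a quantum reference frame: the relative entropy of frameness,'' arXiv:0901.0943.
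\bibitem{AMC} F.~Ares, S.~Murciano and P.~Calabrese, ``Entanglement asymmetry as a probe of symmetry breaking,'' arXiv:2207.14693.
\bibitem{Shachar} T.~Shachar, ``Entanglement and charge transfer,'' arXiv:2611.19674.
\bibitem{Benini} F.~Benini, O.~Mamroud, N.~Talwar, M.~Tortora and P.~Veltman, ``Entanglement asymmetry from replica wormholes,'' arXiv:2612.04492.
\bibitem{BG} A.~Bufetov and V.~Gorin, ``Representations of classical Lie groups and quantized free convolution,'' Geom. Funct. Anal. 25 (2015) 763, arXiv:1311.5780.
\bibitem{Voi} D.~Voiculescu, ``The analogues of entropy and of Fisher's information measure in free probability theory, I,'' Commun. Math. Phys. 155 (1993) 71.
\bibitem{HMWY} P.~Hayden, A.~Maloney, J.~Wang and Y.~Yang, ``Free entropy and quantum minimum description length,'' arXiv:2610.06741.
\bibitem{Witten} E.~Witten, ``On quantum gauge theories in two dimensions,'' Commun. Math. Phys. 141 (1991) 153.
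\bibitem{CFH} H.~Casini, C.~D.~Fosco and M.~Huerta, ``Entanglement and alpha entropies for a massive Dirac field in two dimensions,'' arXiv:cond-mat/0505563.
\bibitem{CH} H.~Casini and M.~Huerta, ``A finite entanglement entropy and the c-theorem,'' arXiv:hep-th/0405111.
\bibitem{Okuda} T.~Okuda, ``Derivation of Calabi--Yau crystals from Chern--Simons gauge theory,'' arXiv:hep-th/0409270.
\bibitem{DT} Y.~Dolivet and M.~Tierz, ``Chern--Simons matrix models and Stieltjes--Wigert polynomials,'' arXiv:hep-th/0609167.
\bibitem{BBO} A.~Borodin, A.~Bufetov and G.~Olshanski, ``Limit shapes for growing extreme characters of $U(\infty)$,'' arXiv:1311.5697.
\bibitem{Voi5} D.~Voiculescu, ``The analogues of entropy and of Fisher's information measure in free probability theory, V,'' Invent. Math. 132 (1998) 189.
\bibitem{Biane} P.~Biane, ``On the free convolution with a semi-circular distribution,'' Indiana Univ. Math. J. 46 (1997) 705.
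\end{thebibliography}

\end{document}
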